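\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[Cubes from products with many terms missing]{Cubes from products of terms in progression with many terms missing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11D41, 11G05, 11G50, 11N36}
\keywords{Diophantine equations, products of terms in arithmetic progression, elliptic curves, canonical heights, linear sieve}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
Let $k$ be large, and let $n$ and $d\geq 1$ be coprime integers. We prove that if the product of at least $5k/6$ of the terms $n,n+d,\ldots,n+(k-1)d$ is a nonzero cube, apart from primes $\leq k$, then none of its factors is divisible by a prime $>k$, and $|n|+kd\ll k^{6/5}$. Earlier results valid for all $d$ allowed $O(k/\log k)$ missing terms. We also show that the least number of missing terms for which a nonzero cube can occur is asymptotic to $\frac{\log 4}{3}\cdot\frac{k}{\log k}$, and that a product with at most one term missing is never a nonzero cube when $k\geq 10^{40}$. The main tools are the linear sieve and a gap principle on the Fermat cubic.
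\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Erd\H{o}s and Selfridge \cite{ES}, the number $n(n+1)\cdots(n+k-1)$ is not a perfect power when $n\geq 1$ and $k\geq 2$. Much subsequent work replaces consecutive integers by the terms
\begin{align*}
N_j=n+jd \quad (0\leq j\leq k-1), \qquad n\in\Z,\quad d\geq 1,\quad \gcd(n,d)=1,
\end{align*}
of a primitive arithmetic progression, and allows some terms to be left out. Throughout, $S\subseteq\{0,\ldots,k-1\}$ is the set of retained indices, and
\begin{align*}
r=k-|S|,\qquad M=\max_{0\leq j\leq k-1}|N_j|.
\end{align*}
An integer is \emph{$k$-smooth} if it has no prime factor $>k$. We study the equation
\begin{align}\label{eq:cube}
\prod_{j\in S}N_j=y^3,\qquad y\neq 0,
\end{align}
together with the more flexible equation
\begin{align}\label{eq:almost}
\prod_{j\in S}N_j=by^\ell,\qquad by\neq 0,\quad b \text{ is $k$-smooth}.
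\end{align}

For short progressions there are complete solutions. Hajdu, Tengely, and Tijdeman \cite{HTT} solved \eqref{eq:cube} for $r=0$ and $3\leq k\leq 38$, and Das \cite{Das} reached $k\leq 200$ when $r=0$, $3\nmid k$, and $d$ is a cube. Pratt \cite{Pra25}, correcting and extending work of Bennett \cite{Ben}, solved \eqref{eq:cube} for $r=1$ and $5\leq k\leq 11$. He found eight solutions, all with $k\in\{5,7\}$, and asked for results with larger $k$ and with more terms missing.

For long progressions, Pratt \cite[Theorem 1.5]{Pra26} later proved that every retained term in \eqref{eq:almost} is $k$-smooth if $r\leq 0.2k/\log k$ and $2\leq\ell\leq(\log\log k)^{1/5}$. In his proof of Erd\H{o}s's conjecture on powers from products in progression, Xu \cite[Theorem 1.2]{Xu} extended this to all $\ell\geq 2$ and to $r\leq Ak/\log k$ for any fixed $A$, and showed that $M\ll_A k$. Larger values of $r$ have been reached under restrictions on $d$. For cubes, Das, Laishram, and Saradha \cite{DLS} allow $r\leq(1-\epsilon)k\log\log k/\log k$ subject to a condition on the number of prime factors of $d$, and Shorey \cite{Sho} allows $r\leq 9k/56$ when $d=1$.

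Our main result permits a positive proportion of the terms to be missing, with no restriction on $d$.

\begin{theorem}\label{thm:main}
There is an effectively computable constant $k_0$ with the following property. If $k\geq k_0$, $r\leq k/6$, and \eqref{eq:almost} holds with $\ell=3$, then $N_j$ is $k$-smooth for every $j\in S$, and
\begin{align}\label{eq:size}
M\ll k^{k/(k-r)}.
\end{align}
The implied constant is absolute and effectively computable.
\end{theorem}

For $r\leq Ak/\log k$, the bound \eqref{eq:size} recovers $M\ll_A k$. For $r\sim\vartheta k$, the exponent $1/(1-\vartheta)$ is correct to first order in $\vartheta$, since it cannot be lowered below $e^{\vartheta}$. Indeed, if $1<u<e^\vartheta$, then a proportion $1-\log u+o(1)>1-\vartheta$ of the integers in $(k^u,2k^u]$ are $k$-smooth, so some block of $k$ consecutive integers in this range gives a solution with $y=1$.

For the exact equation \eqref{eq:cube} we can say how many terms must be missing. Let $\mu(k)$ be the least $r$ for which \eqref{eq:cube} has a solution, and let $\mu^+(k)$ be the least $r$ for which it has a solution with $n\geq 1$.

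\begin{theorem}\label{thm:sharp}
We have
\begin{align*}
\mu(k)&=\frac{\log 4}{3}\cdot\frac{k}{\log k}+O\Big(\frac{k}{\log^2k}\Big),\\
\mu^+(k)&=\log 3\cdot\frac{k}{\log k}+O\Big(\frac{k}{\log^2k}\Big).
\end{align*}
If $k$ is large, then every solution with $r=\mu(k)$ has $d=1$, and $-n/k$ is within $O(1/\log k)$ of $1/3$ or $2/3$.
\end{theorem}

The proof of Theorem \ref{thm:sharp} uses Theorem \ref{thm:main} only for $r\ll k/\log k$, where Xu's theorem would also serve. Xu \cite[Section 5]{Xu} solved a related extremal problem for \eqref{eq:almost} with $d\geq 3$, where the answer is asymptotic to $k/(2\log k)$.

The results of Pratt and Xu imply that \eqref{eq:cube} has no solutions with $r\leq 1$ for large $k$, but neither gives a numerical threshold. (As noted in \cite{Das}, the hypothesis in \cite{Pra26} already requires $k\geq\exp(\exp 243)$ for cubes.) Our method provides one.

\begin{theorem}\label{thm:explicit}
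If $k\geq 10^{40}$, then \eqref{eq:cube} has no solutions with $r\leq k/(10\log k)$. In particular, it has none with one term missing or with no term missing.
\end{theorem}

These theorems control the rational points on a large family of superelliptic curves.

\begin{corollary}\label{cor:points}
Let $(x,y)\in\Q^2$ lie on the curve $y^3=\prod_{j\in S}(x+j)$. If $k\geq k_0$ and $r\leq k/6$, then $x$ has numerator $O(k^{6/5})$ and denominator $O(k^{1/5})$. If $k\geq 10^{40}$ and $r\leq k/(10\log k)$, then $y=0$.
\end{corollary}

With one further input, the proof of Theorem \ref{thm:main} applies to any fixed exponent. It is enough to consider prime exponents.

\begin{theorem}\label{thm:other}
Let $\ell$ be prime, and let $k$ be sufficiently large in terms of $\ell$. The conclusions of Theorem \ref{thm:main} hold for every solution of \eqref{eq:almost} with $r\leq k/6$ if $\ell$ is odd, and with $r\leq k/12$ if $\ell=2$.
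\end{theorem}

We have not been able to show that Pratt's eight solutions are the only ones with $r=1$ and $k\geq 5$: the range $12\leq k<10^{40}$ remains open. We also do not expect $1/6$ to be optimal (compare the heuristics in \cite[Section 1.2]{Pra26}), and Theorem \ref{thm:other}, unlike Xu's theorem, is not uniform in $\ell$.

\subsection{Outline of the paper}

Section \ref{sec:prelim} contains the deduction of Corollary \ref{cor:points}, the basic factorization of the terms, the notion of a \emph{pattern} (Definition \ref{def:pattern}), and a bound for Mordell--Weil ranks. It closes with a description of the strategy and its sources.

In Section \ref{sec:sieve} we use the linear sieve to show that, for many $j$, the $k$-smooth part of $N_j$ splits into two factors of controlled size. In Section \ref{sec:main} we bound how often a pattern can occur (Proposition \ref{prop:gap}), and prove Theorems \ref{thm:main} and \ref{thm:other}. Theorems \ref{thm:sharp} and \ref{thm:explicit} are proved in Sections \ref{sec:sharp} and \ref{sec:explicit}. No computer calculation is needed.

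\section{Preliminaries and proof strategy}\label{sec:prelim}

We begin with the corollary.

\begin{proof}[Proof of Corollary \ref{cor:points} assuming Theorems \ref{thm:main} and \ref{thm:explicit}]
There is nothing to prove if $y=0$. Otherwise, write $x=n/d$ in lowest terms with $d\geq 1$. The fraction $y^3=d^{-|S|}\prod_{j\in S}N_j$ is in lowest terms, so its numerator is a nonzero cube. Now apply the two theorems, noting that $|n|\leq M$ and $d\leq 2M/(k-1)$.
\end{proof}

We write $v_p$ for the $p$-adic valuation, $\omega(q)$ for the number of distinct primes dividing $q$, and $P^+(q)$ for the largest of them. When $N_j\neq 0$, we let $a_j$ be the largest $k$-smooth divisor of $N_j$. The next lemma is standard, and its second assertion goes back to Erd\H{o}s (see \cite{ES}).

\begin{lemma}\label{lem:factor}
In any primitive progression of length $k$:
\begin{itemize}
\item $\gcd(N_j,d)=1$, and $\gcd(N_i,N_j)\mid(i-j)$ for $i\neq j$;
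\item there is a set $I$ of at least $k-\pi(k)-1$ indices of nonzero terms such that $\prod_{j\in I}a_j$ divides $(k-1)!$;
\item if \eqref{eq:almost} holds, then $N_j=\pm a_jx_j^\ell$ for $j\in S$, where the $x_j$ are pairwise coprime positive integers with no prime factor $\leq k$.
\end{itemize}
\end{lemma}
\begin{proof}
The first assertion follows from $\gcd(n,d)=1$ and $N_i-N_j=(i-j)d$. It shows that a prime $>k$ divides at most one term, which gives the third assertion.

For each prime $p\leq k$, choose $j_p$ to maximize $v_p(N_j)$ among the nonzero terms. Let $I$ consist of the indices of nonzero terms other than the $j_p$. For $j\in I$ we have $v_p(N_j)\leq v_p(j-j_p)$. Hence the exponent of $p$ in $\prod_{j\in I}a_j$ is at most its exponent in $j_p!\,(k-1-j_p)!$, which divides $(k-1)!$.
\end{proof}

\begin{definition}\label{def:pattern}
Fix a solution of \eqref{eq:almost}. A \emph{pattern} of length $m\geq 3$ consists of integers $0=w_1<w_2<\cdots<w_m<k$ and nonzero integers $c_1,\ldots,c_m$ with $|c_i|\leq k$. An \emph{occurrence} of the pattern is a pair of integers $(j,g)$, with $g\geq 1$, such that
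\begin{align*}
j_i:=j+w_ig\in S,\qquad N_{j_i}=gc_iz_i^\ell\qquad(1\leq i\leq m)
\end{align*}
for some integers $z_i$. We then call $U=N_j/(gd)$ a \emph{value} of the pattern.
\end{definition}

The point of the definition is that $j$ and $g$ do not appear in the relations
\begin{align}\label{eq:value}
U+w_i=c_iz_i^\ell/d\qquad(1\leq i\leq m).
\end{align}
Thus all values of a pattern give rational points on a single curve. To count these points we need the following standard consequence of descent (compare \cite{Sel,PS}). For a cube-free positive integer $D$, let $E_D$ be the elliptic curve $X^3+Y^3+DZ^3=0$ with origin $(1:-1:0)$.

\begin{lemma}\label{lem:rank}
Let $\ell$ be prime, let $\zeta$ be a primitive $\ell$th root of unity, and put $K=\Q(\zeta)$. Let $\mathcal A/K$ be an abelian variety with an action of $\Z[\zeta]$ defined over $K$. Suppose that $\mathcal A[1-\zeta]\subseteq\mathcal A(K)$, and that $\mathcal A$ has good reduction at the primes not dividing the nonzero integer $\Delta$. Then
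\begin{align*}
\operatorname{rank}\mathcal A(K)\ll_{\ell,\dim\mathcal A}1+\omega(\Delta).
\end{align*}
Moreover, the rank of $E_D(\Q)$ is at most the number of primes of $\Q(\sqrt{-3})$ dividing $3D$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of primes of $K$ dividing $\ell\Delta$, and let $K'$ be the maximal abelian extension of $K$ of exponent $\ell$ unramified at all finite primes outside $\Sigma$. The Kummer pairing gives an injection
\begin{align*}
\mathcal A(K)/(1-\zeta)\mathcal A(K)\hookrightarrow\operatorname{Hom}\big(\operatorname{Gal}(K'/K),\mathcal A[1-\zeta]\big).
\end{align*}
By Kummer theory and the unit theorem, $\operatorname{Gal}(K'/K)$ has dimension $|\Sigma|+O_\ell(1)$ over $\mathbb F_\ell$. The rank of $\mathcal A(K)$ is at most $\ell-1$ times the dimension of the left-hand side, and the first claim follows.

On $E_D$, with $\ell=3$, we let $\zeta$ act by $Z\mapsto\zeta Z$. Then $E_D[1-\zeta]$ consists of the three points with $Z=0$, and we may take $\Delta=3D$. Here $K$ has class number one and six units, so the right-hand side has dimension $|\Sigma|+1$. The $\Z[\zeta]$-rank of $E_D(K)$ equals the rank of $E_D(\Q)$, and the torsion contributes one more dimension to the left-hand side. This gives the second claim.
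\end{proof}

We can now describe the strategy. Collecting terms with a large common factor, so as to put many points on one curve, is an idea of Pratt \cite{Pra24,Pra26} that is also used by Xu \cite[Lemma 2.2]{Xu}. It has a precursor in work of Bombieri, Granville, and Pintz \cite{BGP}. Pratt and Xu work with terms for which $a_j\ll k$. When a positive proportion of the terms is missing there may be no such terms, and two changes are needed.

First, we show that a pattern of only three terms has at most $k^{o(1)}$ values, even when its entries are powers of $k$. The relevant curve has genus one and may have infinitely many rational points, and we have no bound on the heights of our points. However, any two values are related by an affine map of small height. This forces the points to have about the same height and to repel one another, as in Mumford's gap principle \cite{Mum}. We then count them by sphere packing, as in \cite{Sil,BZ}.

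Second, this bound lets us use essentially any term for which $a_j$ is the product of a factor below $k$ and a factor below $k^{1/3}$. We prove that more than one sixth of the terms of every primitive progression are of this kind.

\section{Splitting ``many'' of the smooth parts}\label{sec:sieve}

Fix $m\in\{3,6\}$, and put
\begin{align*}
G=k^{1-0.001/m},\qquad Z=k^{0.99/m}.
\end{align*}
Call a positive integer \emph{split} if it is a product $ge$ of positive integers with $g\leq G$ and $e\leq Z$. Every divisor of a split integer is split.

\begin{proposition}\label{prop:split}
If $k$ is large, \eqref{eq:almost} holds, and $r\leq k/(2m)$, then $a_j$ is split for at least $k/(200m)$ indices $j\in S$.
\end{proposition}

We deduce this from a statement about consecutive integers.

\begin{lemma}\label{lem:divisor}
Let $t$ be a positive integer, and let $e_j$ be the largest divisor of $t+j$ not exceeding $Z$. If $k$ exceeds an absolute constant, then
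\begin{align*}
\sum_{j=0}^{k-1}\log e_j\geq 0.512\,k\log Z.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:split} assuming Lemma \ref{lem:divisor}]
Choose $t\geq 1$ with $dt\equiv n$ modulo $\prod_{j\in S}a_j$. Let $A_j$ be the largest $k$-smooth divisor of $t+j$. Then $a_j\mid A_j$ for $j\in S$, and $e_j\mid A_j$ for all $j$. Let $I$ be the set given by Lemma \ref{lem:factor} for the progression $t,\ldots,t+k-1$. The indices outside $I$ contribute $O(k)$ to the sum in Lemma \ref{lem:divisor}, so
\begin{align*}
\sum_{j\in I}\log\frac{A_j}{e_j}\leq k\log k-0.512\,k\log Z+O(k)\leq\Big(1-\frac{0.5068}{m}\Big)k\log k.
\end{align*}
The summands are nonnegative, so the number of $j\in I$ with $A_j/e_j>G$ is at most
\begin{align*}
\frac{1-0.5068/m}{1-0.001/m}\,k\leq\Big(1-\frac{0.5058}{m}\Big)k.
\end{align*}
Hence $A_j$ is split for at least $0.505k/m$ indices, and at most $k/(2m)$ of these lie outside $S$.
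\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:divisor}]
We use the linear sieve of Jurkat and Richert \cite{JR} (see also \cite[Chapter 8]{HR}) in the following form. If $2\leq z\leq X$, then any interval of length $X$ contains at least
\begin{align}\label{eq:JR}
X\prod_{p<z}\Big(1-\frac1p\Big)\Big\{f\Big(\frac{\log X}{\log z}\Big)-O\big((\log X)^{-1/14}\big)\Big\}
\end{align}
integers with no prime factor $<z$. Here $f$ is nondecreasing, $0\leq f\leq 1$, and $f(s)=2e^\gamma\log(s-1)/s$ for $2\leq s\leq 4$.

Write $t+j=p_1p_2\cdots$ with primes $p_1\leq p_2\leq\cdots$, and call the products $p_1\cdots p_i$, $i\geq 1$, its \emph{initial segments}. The sum of $\log P^+(q)$ over the initial segments $q\leq Z$ is the logarithm of the largest of them (or zero if there are none), so it is at most $\log e_j$. An integer $q\geq 2$ is an initial segment exactly when $(t+j)/q$ is an integer with no prime factor $<P^+(q)$.

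For each $2\leq q\leq Z$ we count such $j$ by \eqref{eq:JR}, with $X=k/q$ and $z=P^+(q)$. The $q$ with $P^+(q)\leq\log k$ have reciprocal sum $O(\log\log k)$ and may be ignored. For the others, Mertens' theorem gives $\log z\prod_{p<z}(1-1/p)=e^{-\gamma}+o(1)$. Therefore
\begin{align}\label{eq:segments}
\frac1k\sum_{j=0}^{k-1}\log e_j\geq\sum_{2\leq q\leq Z}\frac{e^{-\gamma}f(s_q)}{q}-o(\log Z),\qquad s_q=\frac{\log(k/q)}{\log P^+(q)}.
\end{align}

Let $s\in\{3,4\}$, and suppose $s_q<s$. Write $q=pq'$ with $p=P^+(q)$. Since $k\geq Z^3$, we have $Z^3p^{-s-1}<q'\leq Z/p$. Summing over $q'$ and then over $p=Z^x$, we see that these $q$ have reciprocal sum at most $\delta_s\log Z+O(1)$, where
\begin{align*}
\delta_s=\int_{2/s}^1\min(1-x,\,sx-2)\frac{dx}{x}=3\log\frac{s+1}{3}-2\log\frac s2.
\end{align*}
Thus $\delta_3=\log\frac{256}{243}<0.0522$ and $\delta_4=\log\frac{125}{108}<0.1462$. As $e^{-\gamma}f(4)=\frac12\log 3$ and $e^{-\gamma}f(3)=\frac23\log 2$, the right-hand side of \eqref{eq:segments} is at least $(\theta-o(1))\log Z$, where
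\begin{equation*}
\theta=\tfrac12\log 3-\big(\tfrac12\log 3-\tfrac23\log 2\big)\delta_4-\big(\tfrac23\log 2\big)\delta_3>0.5124. \qedhere
\end{equation*}
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

The arithmetic input for cubes is the following bound, which does not depend on $n$ or $d$.

\begin{proposition}\label{prop:gap}
Let $\ell=3$, and consider a pattern of length three. Let $D$ be the cube-free part of $|c_1c_2c_3|w_2w_3(w_3-w_2)$, and let $\rho$ be the rank of $E_D(\Q)$. If $D\leq 5$, the pattern has at most three values. If $D\geq 6$, the number of its values is at most
\begin{align}\label{eq:gap}
\Big(35+\frac{54\log(500kw_3^2)}{\log D}\Big)^{\rho/2}.
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:other} assuming Proposition \ref{prop:gap}]
Let $m=3$ if $\ell$ is odd and $m=6$ if $\ell=2$, so that $r\leq k/(2m)$. We first claim that the number of values of any pattern of length $m$ is at most
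\begin{align}\label{eq:few}
\exp\big(O_\ell(\log k/\log\log k)\big).
\end{align}

Suppose $\ell=3$. We may assume $D\geq 6$. Since $D\leq k^6$, the base in \eqref{eq:gap} is at most $C\log k/\log D$ for an absolute constant $C$, and $\rho\ll\omega(D)$ by Lemma \ref{lem:rank}. If $\log D\leq\sqrt{\log k}$, then $\rho\ll\sqrt{\log k}$, and \eqref{eq:few} follows. Otherwise $\rho\ll\log D/\log\log k$, and we use the inequality $x\log(C\log k/x)\leq C\log k$ with $x=\log D$.

Suppose $\ell\neq 3$. Let $(\epsilon_i)$ be $(1,1,-2)$ if $\ell\geq 5$, and $(1,1,1,-1,-1,-1)$ if $\ell=2$; the second choice is that of \cite[(2.8)]{Xu}. By \eqref{eq:value}, distinct values give distinct rational points on the smooth model $\mathcal C$ of
\begin{align*}
V^\ell\prod_{i=1}^mc_i^{\epsilon_i}=\prod_{i=1}^m(U+w_i)^{\epsilon_i}.
\end{align*}
This curve has genus $(m-2)(\ell-1)/2\geq 2$, and good reduction away from $\ell\prod_i c_i\prod_{i<i'}(w_{i'}-w_i)$. The $(1-\zeta)$-torsion of its Jacobian is generated by differences of the ramification points \cite[Section 6]{PS}, which are rational. By Lemma \ref{lem:rank}, the Jacobian has rank $\rho'\ll_\ell\log k/\log\log k$ over $\Q$. A theorem of Dimitrov, Gao, and Habegger \cite[Theorem 1.1]{DGH} states that $|\mathcal C(\Q)|\leq c^{1+\rho'}$, with $c$ depending only on the genus. This proves \eqref{eq:few}.

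Let $T$ be the set of $j\in S$ for which $a_j$ is split and $x_j>1$, and assume for contradiction that $|T|\geq k/(400m)$. For each $j\in T$, fix a divisor $g_j\leq G$ of $a_j$ with $a_j/g_j\leq Z$. There is some $G_0\in[1,G]$ such that $G_0/2<g_j\leq G_0$ for $\gg k/\log k$ indices $j\in T$. At most $mG=o(k/\log k)$ of these indices belong to a $g$ that is taken fewer than $m$ times. By H\"older's inequality, the others contain
\begin{align*}
\gg(k/\log k)^m\,G_0^{1-m}
\end{align*}
subsets of size $m$ on which $g_j$ is constant. The indices in such a subset are congruent modulo $g_j$, by Lemma \ref{lem:factor}. If $j$ is the least of them, then $(j,g_j)$ is an occurrence of a pattern with $w_m\leq 2k/G_0$, $|c_i|\leq Z$, and $z_i=x_{j_i}$. There are $\ll(k/G_0)^{m-1}Z^m$ such patterns, so one of them arises from
\begin{align*}
\gg\frac{k}{Z^m(\log k)^m}=\frac{k^{0.01}}{(\log k)^m}
\end{align*}
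different indices $j$. The corresponding values $c_1x_j^\ell/d$ are distinct, because the $x_j$ are pairwise coprime and exceed one. This contradicts \eqref{eq:few} for large $k$.

By Proposition \ref{prop:split}, there are therefore at least $k/(400m)$ indices with $|N_j|=a_j\leq GZ\leq k^{4/3}$. Two of them differ by $\gg k$, so $d\ll k^{1/3}$ and $M\ll k^{4/3}$. Since $x_j>1$ would imply $|N_j|>k^2$, every retained term is $k$-smooth.

It remains to prove \eqref{eq:size}. Let $\xi$ minimize $|n+\xi d|$ on the real interval $[0,k-1]$. Then $|N_j|=|n+\xi d|+d|j-\xi|$, and hence $|N_j|\geq M|j-\xi|/k$. Take $I$ from Lemma \ref{lem:factor}, and put
\begin{align*}
s=|I\cap S|-1\geq k-r-\pi(k)-2\geq 0.8k.
\end{align*}
Among the indices in $I\cap S$, the $(i+1)$st closest to $\xi$ is at distance at least $i/2$, and the closest has $|N_j|\geq 1$. Thus
\begin{align*}
k^k\geq\prod_{j\in I\cap S}|N_j|\geq\Big(\frac{M}{2k}\Big)^ss!\geq\Big(\frac M7\Big)^s.
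\end{align*}
Since $k/s\leq k/(k-r)+O(1/\log k)$, this gives \eqref{eq:size}. For $\ell=3$, every estimate we have used is effective.
\end{proof}

To prove Proposition \ref{prop:gap}, we work on the Fermat cubic
\begin{align*}
F:\ X_1^3+X_2^3+X_3^3=0
\end{align*}
with origin $O=(1:-1:0)$. Let $h$ denote the absolute logarithmic Weil height on projective space. Let $\hat h$ be the N\'eron--Tate height on $F$, normalized so that $\hat h-h$ is bounded; it is a positive definite quadratic form on $F(\overline{\Q})\otimes\mathbb R$. From now on $\zeta$ is a primitive cube root of unity. The function
\begin{align*}
\tau=(X_2/X_1)^3:\ F\to\mathbb P^1
\end{align*}
has degree nine, and is branched exactly over $0$, $-1$, and $\infty$.

\begin{lemma}\label{lem:heights}
For $P\in F(\overline{\Q})$ we have $3h(P)\leq h(\tau(P))+\log 2$ and
\begin{align*}
-\tfrac12\log 2\leq\hat h(P)-h(P)\leq\tfrac12\log 3.
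\end{align*}
\end{lemma}
\begin{proof}
The first bound holds because $3h(P)=h(X_1^3:X_2^3:-X_1^3-X_2^3)$. Next, put
\begin{align*}
A=X_1^3+\zeta X_2^3+\zeta^2X_3^3,\qquad B=X_1^3+\zeta^2X_2^3+\zeta X_3^3.
\end{align*}
On $F$ we have $3X_1^3=A+B$, $3X_2^3=\zeta^2A+\zeta B$, and $3X_3^3=\zeta A+\zeta^2B$. Multiplying these, we see that $\Theta=(A:B:-3X_1X_2X_3)$ is a morphism $F\to F$ of degree three. The same formulas give
\begin{align*}
-\log 2\leq h(\Theta(P))-3h(P)\leq\log 3.
\end{align*}
The point $\Theta(O)$ is a flex, and so is torsion. Hence $\hat h\circ\Theta=3\hat h$ and $\hat h(P)=\lim_i3^{-i}h(\Theta^i(P))$. Summing the telescoping series finishes the proof.
\end{proof}

The next lemma is the source of the repulsion between our points.

\begin{lemma}\label{lem:repel}
Let $\phi(x)=(\phi_1x+\phi_2)/(\phi_3x+\phi_4)$ be a M\"obius transformation with integer coefficients $|\phi_i|\leq Y$, and suppose that $\phi$ does not preserve the set $\{0,-1,\infty\}$. If $P,R\in F(\overline{\Q})$ satisfy $\tau(P+R)=\phi(\tau(P))$, then
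\begin{align*}
h(\tau(P))\leq 18h(R)+3\log Y+18\log 2.
\end{align*}
\end{lemma}
\begin{proof}
Write $R=(R_1:R_2:R_3)$, and define
\begin{align*}
Q_1&=R_2^2X_1X_3-R_1R_3X_2^2,\\
Q_2&=R_1^2X_2X_3-R_2R_3X_1^2,\\
Q_3&=R_3^2X_1X_2-R_1R_2X_3^2.
\end{align*}
By the classical addition formulas of Cauchy and Desboves (see \cite{JQ}), we have $X+R=(Q_1:Q_2:Q_3)$ at every $X\in F$ where the $Q_i$ do not all vanish. This excludes only finitely many $X$, since some $Q_i$ is a nonzero quadratic form. Whether or not $P$ is excluded, the form
\begin{align*}
\Phi=Q_2^3(\phi_3X_2^3+\phi_4X_1^3)-Q_1^3(\phi_1X_2^3+\phi_2X_1^3)
\end{align*}
vanishes at $P$. If $\Phi$ vanished on all of $F$, then $\tau(X+R)=\phi(\tau(X))$ would hold identically. Comparing the branch points of the two sides would show that $\phi$ preserves $\{0,-1,\infty\}$, contrary to hypothesis.

Now substitute $X_3^3=-X_1^3-X_2^3$ in $\prod_{i=0}^2\Phi(X_1,X_2,\zeta^iX_3)$. Since $F$ is irreducible, the result is a nonzero form $\Psi(X_1,X_2)$ of degree $27$. We have $\Phi(X_1,\zeta X_2,\zeta^2X_3)=\Phi(X_1,X_2,X_3)$, so $\Psi$ is a form in $X_1^3$ and $X_2^3$, and as such it has $\tau(P)$ as a root.

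Work in a number field containing all the coordinates, and put $|R|_v=\max_i|R_i|_v$. At a finite place, the coefficients of $\Psi$ have absolute value at most $|R|_v^{18}$. At an infinite place, the absolute values of the coefficients of $\Phi$ sum to at most $32Y|R|_v^6$. As $\Phi$ has degree at most three in $X_3$, the corresponding sum for $\Psi$ is at most
\begin{align*}
8\big(32Y|R|_v^6\big)^3=2^{18}Y^3|R|_v^{18}.
\end{align*}
This also bounds the Mahler measure of $\Psi$ at $v$. The sum of the heights of the roots of a binary form is the normalized sum of the logarithms of its Gauss norms and Mahler measures, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Put $(\lambda_1,\lambda_2,\lambda_3)=(w_2-w_3,w_3,-w_2)$, so that $\sum_i\lambda_i(U+w_i)=0$ identically. Let $\gamma_i$ be the real cube root of $\lambda_ic_i$. Choose one occurrence for each value $U$, and attach to it the point
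\begin{align*}
P=(\gamma_1z_1:\gamma_2z_2:\gamma_3z_3).
\end{align*}
By \eqref{eq:value}, we have $P\in F$ and
\begin{align*}
\tau(P)=\psi(U),\qquad\text{where}\quad\psi(x)=\frac{\lambda_2(x+w_2)}{\lambda_1x}.
\end{align*}
Distinct values thus give distinct points. Let $\mathcal P$ be the set of these points; we may assume $|\mathcal P|\geq 2$.

Let $\Gamma\subseteq F(\overline{\Q})$ be the isomorphic image of $E_D(\Q)$ obtained by multiplying the last coordinate by $D^{1/3}$. We claim that $P'-P\in\Gamma$ for all $P,P'\in\mathcal P$. Let $\zeta_1,\zeta_2,\zeta_3$ be cube roots of unity. If their product is one, then $\operatorname{diag}(\zeta_1,\zeta_2,\zeta_3)$ is either the identity on $F$ or has no fixed point on $F$, so it is a translation. In general, therefore, this map is a translation followed by the group automorphism $\operatorname{diag}(1,1,\zeta_1\zeta_2\zeta_3)$. A Galois automorphism sending each $\gamma_i$ to $\zeta_i\gamma_i$ acts on both $P$ and $P'$ by $\operatorname{diag}(\zeta_1,\zeta_2,\zeta_3)$, so it acts on $P'-P$ by $\operatorname{diag}(1,1,\zeta_1\zeta_2\zeta_3)$. It also multiplies $D^{1/3}$ by $\zeta_1\zeta_2\zeta_3$. Dividing the last coordinate of $P'-P$ by $D^{1/3}$ therefore gives a rational point, as claimed.

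It is classical that $|E_D(\Q)|\leq 3$ for $D\leq 5$ (see \cite{Sel}), so we now assume $D\geq 6$. A point $R\neq O$ of $\Gamma$ has the form $(x:y:D^{1/3}z)$ with $\gcd(x,y,z)=1$ and $z\neq 0$. Since $D$ is cube-free we have $\gcd(x,y)=1$, and so $3h(R)=h(x^3:y^3:Dz^3)\geq\log D$. By Lemma \ref{lem:heights},
\begin{align}\label{eq:minimum}
\hat h(R)\geq\tfrac13\log D-\tfrac12\log 2\geq\tfrac18\log D.
\end{align}

Let $P\neq P'$ in $\mathcal P$ come from occurrences $(j,g)$ and $(j',g')$, with values $U$ and $U'$. Then $U'=\sigma(U)$, where $\sigma(x)=(gx+j'-j)/g'$. Hence $\tau(P')=\phi(\tau(P))$, where $\phi=\psi\sigma\psi^{-1}$ is given by
\begin{align*}
\phi(x)=\frac{\lambda_1\lambda_2(j_2'-j_1)x+\lambda_2^2(j_2-j_2')}{\lambda_1^2(j_1'-j_1)x+\lambda_1\lambda_2(j_2-j_1')}.
\end{align*}
The coefficients are at most $Y=kw_3^2$ in absolute value, so
\begin{align}\label{eq:same height}
h(\tau(P'))\leq h(\tau(P))+\log(2Y).
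\end{align}
The affine map $\sigma$ is increasing and is not the identity, so it does not preserve the set $\{-w_2,-w_3,0\}$. As $\psi$ sends this set to $\{0,-1,\infty\}$, Lemma \ref{lem:repel} applies to $P$ and $R=P'-P$.

Choose $P\neq P'$ in $\mathcal P$ so that $\eta^2=\hat h(P'-P)$ is minimal, with $\eta>0$. By \eqref{eq:same height} and Lemmas \ref{lem:heights} and \ref{lem:repel}, every $P''\in\mathcal P$ satisfies
\begin{align*}
3h(P'')\leq 18h(P'-P)+4\log Y+20\log 2,
\end{align*}
and therefore $\hat h(P'')\leq 6\eta^2+\frac43\log Y+8$. In view of \eqref{eq:minimum}, we obtain
\begin{align*}
\hat h(P'')\leq x^2\eta^2,\qquad\text{where}\quad x^2=6+\frac{32\log(500Y)}{3\log D}.
\end{align*}
Thus the image of $\mathcal P$ in $F(\overline{\Q})\otimes\mathbb R$ lies in an affine subspace of dimension $\rho$ and in a ball of radius $x\eta$, and its points are at mutual distance at least $\eta$. Comparing volumes gives
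\begin{align*}
|\mathcal P|\leq(1+2x)^\rho\leq(5+5x^2)^{\rho/2},
\end{align*}
which implies \eqref{eq:gap}.
\end{proof}

\section{The proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $\langle\nu\rangle\in\{0,1,2\}$ be the residue of an integer $\nu$ modulo $3$, and let $\nu_p$ be the number of nonzero terms of the full progression that are divisible by $p$. A nonzero term has at most one prime factor $>\sqrt M$, counted with multiplicity. In a solution of \eqref{eq:cube}, the number of retained multiples of such a prime is divisible by three. Hence
\begin{align}\label{eq:must omit}
r\geq\sum_{p>\sqrt M}\langle\nu_p\rangle.
\end{align}
This sum leads to the integrals
\begin{align*}
J^{\pm}(\alpha,\beta)=\int_0^\infty\big\langle\lfloor\beta t\rfloor\pm\lfloor\alpha t\rfloor\big\rangle\frac{dt}{t^2}.
\end{align*}

\begin{lemma}\label{lem:plus}
If $0\leq\alpha\leq\beta$ and $\alpha+\beta=1$, then $J^+(\alpha,\beta)\geq\frac13\log 4+|\beta-\frac23|$, with equality when $\beta=\frac23$.
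\end{lemma}
\begin{proof}
Let $t_1\leq t_2\leq\cdots$ be the positive jumps of $\lfloor\beta t\rfloor+\lfloor\alpha t\rfloor$, listed with multiplicity. This function lies in $(t-2,t]$, so $i\leq t_i\leq i+1$. We have
\begin{align*}
J^+(\alpha,\beta)=\sum_{i\geq 1}B_i,\qquad B_i=\frac1{t_{3i-2}}+\frac1{t_{3i-1}}-\frac2{t_{3i}}.
\end{align*}
When $\beta=\frac23$, the term $B_i$ equals $B_i^*=\frac1{3i-3/2}-\frac1{3i}$. Note that $B_1^*=\frac13$ and $\sum_iB_i^*=\frac13\log 4$.

Put $\lambda=\min(1/\beta,3/2)$. Among three consecutive jumps, two come from the same floor function, so $t_{3i-2}\leq t_{3i}-\lambda$. Also $t_{3i-1}\leq 3i\leq t_{3i}$. Since $1/(t-\lambda)-2/t$ is increasing for $t\geq 6$, we deduce
\begin{align}\label{eq:block}
B_i\geq\frac1{3i-\lambda}-\frac1{3i}\qquad(i\geq 2).
\end{align}

If $\beta\leq\frac23$, then \eqref{eq:block} says $B_i\geq B_i^*$ for $i\geq 2$. The reciprocals of the first three jumps are $\beta,\alpha,\beta/2$, so $B_1=\alpha=B_1^*+(\frac23-\beta)$, as required.

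If $\beta>\frac23$, these reciprocals are $\beta$, $\beta/2$, and $\max(\alpha,\beta/3)\leq\frac13$. Hence $B_1\geq B_1^*+\frac32(\beta-\frac23)$. Moreover $\frac32-\lambda\leq\frac94(\beta-\frac23)$, so \eqref{eq:block} gives $B_i\geq B_i^*-(\beta-\frac23)(2i-1)^{-2}$ for $i\geq 2$. We conclude by noting that $\sum_{i\geq 2}(2i-1)^{-2}<\frac12$.
\end{proof}

\begin{lemma}\label{lem:minus}
If $0\leq\alpha\leq 1$ and $\beta=1+\alpha$, then $J^-(\alpha,\beta)\geq\log 3$, with equality when $\alpha=0$.
\end{lemma}
\begin{proof}
For $\alpha=0$ the integral is $\sum_{i\geq 1}(\frac1{3i-2}+\frac1{3i-1}-\frac2{3i})=\log 3$. In general, $\nu(t)=\lfloor\beta t\rfloor-\lfloor\alpha t\rfloor$ is either $\lfloor t\rfloor$ or $\lfloor t\rfloor+1$, and it equals $\lfloor\beta t\rfloor$ for $t<1/\alpha$.

If $\alpha\geq\frac12$, the range $t<2$, where $\langle\nu(t)\rangle=\nu(t)$, contributes at least $(\frac32\beta-1)-(\alpha-\frac12)\geq\frac54$. If $\frac13\leq\alpha\leq\frac12$, the range $t<3/\beta$ contributes $\frac56\beta\geq\frac{10}9$. Both bounds exceed $\log 3$.

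Suppose $0<\alpha\leq\frac13$. The integral of $\langle\lfloor t\rfloor\rangle$ over an interval of length $L$ is at most $L+1$, so integration by parts gives $\int_T^\infty\langle\lfloor t\rfloor\rangle t^{-2}dt\leq T^{-1}+T^{-2}$. Taking $T=\beta/\alpha$, we see that the range $t<1/\alpha$ contributes at least
\begin{align*}
\beta\log 3-\alpha-\alpha^2/\beta\geq\beta\log 3-\tfrac54\alpha.
\end{align*}
Next, $\langle\nu(t)\rangle\geq 1$ whenever $\lfloor t\rfloor\equiv 1\pmod 3$, and such $t$ have measure at least $(L-2)/3$ in any interval of length $L$. Integrating by parts again, the range $t\geq 1/\alpha$ contributes at least $\frac13(\frac1\alpha+2)^{-1}\geq\frac15\alpha$. The total is at least $\log 3+\alpha(\log 3-\frac{21}{20})>\log 3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For a progression with $M\ll k$, put
\begin{align*}
W=\sum_{p>k/\log k}\langle\nu_p\rangle\log p.
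\end{align*}
Suppose that $\nu_p=\lfloor B/p\rfloor\pm\lfloor A/p\rfloor$, where $A=\alpha k+O(1)$, $B=\beta k+O(1)$, and $0\leq\alpha\leq\beta\leq 2$. This step function of $p$ has $O(\log k)$ steps in the range of summation. Applying the prime number theorem on each step, we get
\begin{align}\label{eq:W}
W=kJ^\pm(\alpha,\beta)+O(k/\log k).
\end{align}

We start with the upper bounds. For $\mu(k)$, take the progression $-A,\ldots,B$ with $A=\lceil(k-1)/3\rceil$ and $B=k-1-A\leq 2A$. Remove the term $0$. For each prime $p$, remove $p$ if $\langle v_p(A!\,B!)\rangle=1$, and remove both $p$ and $-p$ if $\langle v_p(A!\,B!)\rangle=2$; in the latter case $p\leq A$. For $\mu^+(k)$, take $1,\ldots,k$. For each odd prime $p$, remove $p$ if $\langle v_p(k!)\rangle=1$, and remove $p$ and $2p$ if $\langle v_p(k!)\rangle=2$. Then remove $2$ or $4$, if necessary, to correct the exponent of $2$.

In both cases the remaining product is a nonzero cube. Since $\pi(k/\log k)\ll k/\log^2k$ and $\sum_{p\leq k}\log(k/p)\ll k/\log k$, the number of terms removed is $W/\log k+O(k/\log^2k)$. The upper bounds follow from \eqref{eq:W} and the cases of equality in the two lemmas.

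Now take a solution attaining $\mu(k)$ or $\mu^+(k)$. Then $r\ll k/\log k$, so Theorem \ref{thm:main} gives $M\ll k$ and $d\ll 1$. By \eqref{eq:must omit},
\begin{align*}
r\geq\frac{W}{\log M}=\frac{W}{\log k}+O\Big(\frac k{\log^2k}\Big).
\end{align*}
If no term is zero, then $\nu_p\in\{1,2\}$ for $k/2<p\leq k$, and these primes contribute at least $k/2-O(k/\log k)$ to $W$. Since $\frac12>\frac13\log 4$, a solution attaining $\mu(k)$ must have a zero term when $k$ is large. Then $d=1$ and, after negating and reversing if necessary, the progression is $-A,\ldots,B$ with $0\leq A\leq B$. Here $\nu_p=\lfloor B/p\rfloor+\lfloor A/p\rfloor$, so \eqref{eq:W} and Lemma \ref{lem:plus} give the lower bound for $\mu(k)$. Together with the upper bound, they also give $B/k=\frac23+O(1/\log k)$.

Finally, consider $\mu^+(k)$. If $d\geq 2$ or $n>k$, then the terms exceeding $k$ fill a reduced class modulo $d$ in an interval of length at least $\varphi(d)k-O(1)$. By the prime number theorem in progressions, the primes among them contribute a further $k-O(k/\log k)$ to $W$. This suffices, as $\frac32>\log 3$. If $d=1$ and $n\leq k$, then $\nu_p=\lfloor(n+k-1)/p\rfloor-\lfloor(n-1)/p\rfloor$, and we finish with \eqref{eq:W} and Lemma \ref{lem:minus}.
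\end{proof}

\section{The proof of Theorem \ref{thm:explicit}}\label{sec:explicit}

When few terms are missing we can do without the sieve. Instead we remove the powers of $2$ and $3$ from the $a_j$, in the spirit of \cite{ES}. Put $\kappa=\log k$, so that $\kappa>92$, and assume that \eqref{eq:cube} holds with $r\leq k/(10\kappa)$. We use two estimates of Rosser and Schoenfeld \cite[(3.2) and (3.8)]{RS}, valid for $x\geq 21$:
\begin{align}\label{eq:RS}
\pi(x)<\frac{x}{\log x}\Big(1+\frac3{2\log x}\Big),\qquad\pi(2x)-\pi(x)>\frac{3x}{5\log x}.
\end{align}

\subsection{The terms are large}

We first show that $M>k^2/4$. Suppose not. If some term is zero, then $d=1$ and we put $x=M/2$; otherwise we put $x=k/2$. In both cases $(k-1)/4\leq x\leq k$ and $M\leq x^2$. At most one prime in $(x,2x]$ divides $d$, since $d<k$, and every other prime in this interval has $\nu_p\in\{1,2\}$. By \eqref{eq:must omit} and \eqref{eq:RS}, we get $r\geq 3x/(5\log x)-1>k/(10\kappa)$, a contradiction.

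It follows that each value of a pattern comes from at most nine occurrences. Indeed, suppose $N_j/g=N_{j'}/g'=e$. Then $(j-j')d=(g-g')e$ and $\gcd(d,e)=1$, so $(j-j',g-g')$ is an integer multiple of $(e,d)$. As $0\leq j<k$ and $1\leq g<k$, ten occurrences with the same value would force $9|e|<k$ and $9d<k$. This would give $M\leq g|e|+kd<2k^2/9$.

\subsection{Short patterns are rare}

Call a pattern of length three \emph{short} if $w_3\leq\kappa^2$ and each $c_i$ is a positive divisor of $36$. There are at most $9^3\kappa^4/2$ short patterns. Fix one, let $D$ and $\rho$ be as in Proposition \ref{prop:gap}, and assume for now that $D\geq 6$.

Put $L=\min(\log D,6\log\kappa)$. The product of the primes dividing $D$ is at most $3w_2w_3(w_3-w_2)\leq\kappa^6$, so it is at most $e^L$. By Lemma \ref{lem:rank},
\begin{align*}
\rho\leq 1+\sum_{p\mid D,\ p\neq 3}\epsilon_p,
\end{align*}
where $\epsilon_p=2$ if $p\equiv 1\pmod 3$ and $\epsilon_p=1$ otherwise. The difference $\epsilon_p-\frac12\log p$ is positive only for $p=2,5,7,13,19,31,37,43$, and its sum over these primes is $14-\frac12\log 852760090<3.8$. Hence $\rho\leq 4.8+L/2$.

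We have $54\log(500k\kappa^4)\leq 69\kappa$. By Proposition \ref{prop:gap}, the logarithm of the number of values is therefore at most
\begin{align*}
\Big(2.4+\frac L4\Big)\log\Big(35+\frac{69\kappa}{L}\Big).
\end{align*}
The derivative of this expression in $L$ is at least $\frac14\log(35+69\kappa/L)-\frac14-2.4/L$. This is positive for $L\geq\log 6$, as one sees by treating $L\leq 4$ and $L\geq 4$ separately. We may thus replace $L$ by $6\log\kappa>27$, and the pattern has at most $(3\kappa)^{2.4+1.5\log\kappa}$ values. This bound clearly holds for $D\leq 5$ as well.

The total number of occurrences of short patterns is consequently at most
\begin{align}\label{eq:rare}
\frac{9^4}{2}\,\kappa^4\,(3\kappa)^{2.4+1.5\log\kappa}\leq\frac{e^\kappa}{20\kappa}=\frac{k}{20\kappa}.
\end{align}
To check the inequality, note that at $\kappa=92$ the logarithm of the left-hand side is less than $78$ and that of the right-hand side is greater than $84$, and that the difference increases with $\kappa$.

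\subsection{Completion of the proof}

For $j\in S$, let $g_j$ be the largest divisor of $a_j$ coprime to $6$. Then $N_j/g_j$ is a positive divisor of $36$ times a cube. Let $g<k$ be coprime to $6$. The indices with $g_j=g$ lie in one class modulo $g$. Divide the members of this class in $[0,k-1]$ into at most $1+k/(g\kappa^2)$ blocks, each consisting of at most $\lceil\kappa^2\rceil$ consecutive members.

Any three indices in one block with $g_j=g$ give an occurrence of a short pattern. Since $\nu\leq 2+\binom\nu3$ for every integer $\nu\geq 0$, we deduce from \eqref{eq:rare} that
\begin{align*}
\#\{j\in S:g_j=g\}\leq 2+\frac{2k}{g\kappa^2}+t_g,\qquad\text{where}\quad t_g\geq 0,\quad\sum_gt_g\leq\frac k{20\kappa}.
\end{align*}
At most $(x+2)/3$ positive integers up to $x$ are coprime to $6$. By partial summation, the sums of $\log(k/g)$ and of $g^{-1}\log(k/g)$ over our $g$ are at most $(k+2\kappa)/3$ and $\kappa+\kappa^2/6$, respectively. With $I$ as in Lemma \ref{lem:factor}, and discarding the terms with $g_j\geq k$, we obtain
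\begin{align}\label{eq:upper}
\sum_{j\in I\cap S}\log\frac k{g_j}\leq\frac{2k+4\kappa}{3}+\frac{2k}{\kappa}+\frac k3+\frac k{20}<1.08k.
\end{align}

On the other hand, $\prod_{j\in I\cap S}g_j$ divides the part of $(k-1)!$ coprime to $6$. By Stirling's and Legendre's formulas,
\begin{align*}
\sum_{j\in I\cap S}\log g_j\leq k\kappa-\big(1+\log 2+\tfrac12\log 3\big)k+10\kappa\leq k\kappa-2.24k.
\end{align*}
By \eqref{eq:RS} we also have $k-|I\cap S|\leq r+\pi(k)+1\leq 1.12k/\kappa$. The left-hand side of \eqref{eq:upper} is therefore at least $2.24k-1.12k=1.12k$. This contradiction proves Theorem \ref{thm:explicit}. \qed

\end{document}
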